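\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\Xt}{\widetilde X}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{center}
{\LARGE The Fano indices of canonical Fano threefolds}\\[0.2in]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We prove that a positive integer $q$ is the Fano index of a Fano threefold with canonical singularities if and only if $66-q$ lies in the semigroup generated by $5$ and $6$. The main tool is an orbifold Riemann--Roch formula.
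\end{abstract}

\section*{Introduction}

The purpose of this paper is to find all the values taken by the Fano index
\[ q(X)=\max\{q\in\ZZ \mid -K_X\sim_\QQ qA \text{ for some Weil divisor } A\} \]
on Fano threefolds $X$ with canonical singularities. We show that they form the set
\begin{align*}
\II&=\{66-5i-6j \mid i,j\ge0\}\cap\ZZ_{>0}\\
&=\{1,2,\dots,46\}\cup\{48,49,50,51,54,55,56,60,61,66\}.
\end{align*}

For terminal singularities, the index belongs to $\{1,\dots,9,11,13,17,19\}$ by work of Suzuki~\cite{suzuki} and Prokhorov~\cite{prokhorov}. In the canonical case, Wang~\cite{wang} conjectured the bound $q(X)\le66$, which is attained by $\PP(5,6,22,33)$. Jiang and Liu obtained $q(X)\le61$ for $\QQ$-factorial threefolds with isolated singularities~\cite{jl1}, and then proved Wang's bound with the help of a computer search~\cite{jl}. The distribution of the indices below this bound is known for weighted projective spaces: Kasprzyk's classification~\cite{kasprzyk} gives the integers $q\ge4$ with $\varphi(q)\le20$ and $q\neq60$; see Liu~\cite{liu}. The set $\II$ is larger, and contains for instance $23$, $60$ and $61$.

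Every element of $\II$ is realized by an elementary construction, as a weighted hypersurface of degree $66$. The main point is that no other value occurs. We use the reduction step of~\cite{jl} and the Kawamata--Miyaoka type inequality of Jiang, Liu and Liu~\cite{jll}. As in~\cite{jl}, we then study
\[ k(s)=\chi(X,sA)-\chi(X,sA+K_X), \]
which would be the Hilbert function of a K3 surface if $|-K_X|$ had a member with Du Val singularities. We prove that, for the indices in question, $k(s)$ is given by the Riemann--Roch formula of a K3 surface with a basket of singularities, whether or not such a member exists. The difficulty lies in the non-Gorenstein points on curves of singularities. For quasi-smooth threefolds, the contributions of such curves and points were computed by Buckley and Szendr\H oi~\cite{bs}. We have to allow cyclic quotients of hypersurface singularities, which we control using the method of the terminal lemma~\cite[\S5]{ypg} and a theorem of Kawakita~\cite{kawakita}.

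The Riemann--Roch formula is Theorem~\ref{rr}. It leaves five possible Hilbert series, listed in Proposition~\ref{five}. The main result, Theorem~\ref{main}, then follows from a study of the graded ring of $(X,A)$. The finite checks are small enough to be done by hand. We do not use the bound $q(X)\le66$, so we also obtain a new proof of it.

\section{Definitions and notation}

We work over $\CC$. A normal projective threefold is \emph{Fano} if $-K_X$ is ample, and \emph{weak Fano} if $-K_X$ is nef and big. A \emph{crepant divisor} is an exceptional divisor over $X$ with discrepancy zero. Following~\cite[\S2]{jl}, a pair $(X,A)$ is \emph{unmodifiable} if $X$ is a $\QQ$-factorial canonical Fano threefold, $\Cl X=\ZZ A$ with $A$ ample, and the pullback of $A$ has non-integral multiplicity along every crepant divisor.

The following is the reduction of~\cite[\S2]{jl}. We repeat the argument because we need divisibility of the indices, rather than an inequality.

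\begin{proposition}\label{reduce}
Let $X_0$ be a canonical weak Fano threefold of index $q_0\ge10$. Then there is an unmodifiable pair $(X,A)$ such that $q_0$ divides $q(X)$.
\end{proposition}

\begin{proof}
Consider canonical weak Fano threefolds on which $-K$ is $\QQ$-linearly equivalent to $q_0$ times a Weil divisor. Take a small $\QQ$-factorialization of one and run the $K$-MMP. This preserves the divisibility, does not decrease the volume of $-K$, and does not increase the number of crepant divisors. The result is Fano of Picard number one. Indeed, otherwise the general fibre of the Mori fibre space is $\PP^1$ or a Du Val del Pezzo surface, and its smooth locus contains a complete curve of anticanonical degree between $1$ and $9$.

By boundedness~\cite{kmmt}, among the $\QQ$-factorial Fano threefolds of Picard number one in our class there are some of largest degree. Among these choose $X$ with the fewest crepant divisors. A nonzero torsion class in $\Cl X$ would give a cover of larger degree, so $\Cl X=\ZZ A$. If $A$ had integral multiplicity along a crepant divisor, we could extract that divisor~\cite[Corollary 1.4.3]{bchm} and run the MMP again, contradicting the choice of $X$.
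\end{proof}

Until Section~\ref{examples}, $(X,A)$ is unmodifiable, $-K_X\sim qA$, and
\[ v=-K_X\cdot A^2>0,\qquad \gamma=-K_X\cdot\hat c_2(X), \]
where $\hat c_2$ is the orbifold second Chern class. We need two known results.

\begin{theorem}[{\cite[Theorem 3.8]{jll}}]\label{km}
A $\QQ$-factorial canonical Fano threefold of Picard number one and index $q\ge6$ satisfies
\[ c_1^3\le\frac{4q^2}{q^2+2q-4}\,\hat c_2\,c_1 .\]
\end{theorem}

\noindent Since $c_1^3=q^2v$, this gives
\begin{equation}\label{kmeq}
\gamma>574\,v\ \text{ if } q\ge47,\qquad \gamma\ge701\,v\ \text{ if } q\ge52.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{kawakita}}]\label{six}
If a point $P$ of a canonical threefold is the centre of a crepant divisor, then the Cartier index of the canonical class at $P$ is at most $6$.
\end{theorem}

Let $m$ be the Cartier index of $A$ at a point $P$, and let $\Xt\to X$ be the corresponding local $\mu_m$-cover, with $\mu_m$ acting on $\OO_X(iA)\subset\OO_{\Xt}$ with weight $i$. The action is free in codimension one, and $\Xt$ is Gorenstein and canonical. By the ramification formula, a crepant divisor over $\Xt$ would be unramified over a crepant divisor over $X$, along which $A$ would have integral multiplicity. So $\Xt$ is terminal. It is therefore smooth or an isolated cDV point, and analytically
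\[ \Xt=\{f=0\}\subset\CC^4, \]
where $f$ has multiplicity at most two. We take $x_1,\dots,x_4$ and $f$ to be eigenfunctions, of \emph{weights} $(a_1,a_2,a_3,a_4;e)$ in $\ZZ/m$. A generator of $\omega_{\Xt}$ has weight $\kappa=\sum a_i-e$, which equals $q$ modulo $m$. Put
\[ n=\gcd(m,q),\qquad r=m/n .\]
Then $r$ is the index of $K_X$ at $P$, and $\mu_n$ is the kernel of $\kappa$. As $X$ is Gorenstein outside a finite set, every $g\in\mu_m\setminus\mu_n$ has an isolated fixed point on $\Xt$.

A curve of singularities of $X$ has transverse type $\frac1j(a,-a)$ with $j\mid q$. We call $j$ its \emph{order} and $(b,j)$ its \emph{type}, where $ab\equiv\pm1 \bmod j$ and $0<b\le j/2$. Let $\deg_{b,j}$ be the sum of the degrees $-K_X\cdot C$ of all curves of type $(b,j)$.

A \emph{basket} is a finite collection of pairs $(b,r)$ of coprime integers with $0<b\le r/2$. If $ab\equiv\pm1\bmod r$ and a bar denotes the least non-negative residue modulo $r$, then by \cite[\S\S8--9]{ypg}
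\begin{equation}\label{sums}
\begin{gathered}
c_{b,r}(s):=\frac{\overline{sb}\,(r-\overline{sb})}{2r}=\frac1r\sum_{1\ne g\in\mu_r}\frac{1-g^{-s}}{|1-g^a|^2},\\
r-\frac1r=\frac{12}r\sum_{1\ne g\in\mu_r}\frac{1}{|1-g^a|^2}.
\end{gathered}
\end{equation}

\begin{example}
The space $\PP(5,6,22,33)$ has one non-Gorenstein point, of type $\frac15(2,3,1)$. It has three curves of singularities, of types $(1,2)$, $(1,3)$ and $(2,11)$, each of anticanonical degree one. Here $v=1/330$ and $\gamma=1361/330$.
\end{example}

\section{The Riemann--Roch formula}

\subsection{The statement}

\begin{theorem}\label{rr}
Let $(X,A)$ be unmodifiable, with $q=47$ or $q\ge52$. Then there is a basket $\BB$ such that, for all integers $s$,
\[ k(s)=2+\frac{s^2v}{2}-\sum_{(b,r)\in\BB}c_{b,r}(s),\qquad\text{and}\qquad
\gamma=24-\sum_{(b,r)\in\BB}\Bigl(r-\frac1r\Bigr).\]
\end{theorem}

\begin{remark}
The basket $\BB$ is not Reid's basket of $X$, since it also accounts for the curves of singularities. For $\PP(5,6,22,33)$ it is $\{(1,2),(1,3),(2,5),(2,11)\}$. The formula of~\cite[Theorem 4.10]{jl} holds without our assumption on $q$. In that formula the curves have rational multiplicities, and the local indices at the points need not be linear in $s$.
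\end{remark}

\subsection{The outline of the proof}

For a non-Gorenstein point $P$ and $g\in\mu_m\setminus\mu_n$, put
\[ w_P(g)=\frac{(1-g^\kappa)(1-g^e)}{\prod_{i=1}^4(1-g^{a_i})},\qquad
\cost(P)=\frac{12}{m}\sum_{g\in\mu_m\setminus\mu_n}w_P(g).\]
Since the fixed point is isolated, $g^{a_i}=1$ for at most one $i$. In that case $f$ is nonzero on the $x_i$-axis, so $g^e=1$, and $(1-g^e)/(1-g^{a_i})$ is to be read as the order of vanishing of $f$ on that axis.

\begin{proposition}\label{general}
For every unmodifiable pair,
\begin{align}
k(s)&=2+\frac{s^2v}2-\sum_{b,j}\deg_{b,j}\,c_{b,j}(s)-\sum_P\frac1m\sum_{g\in\mu_m\setminus\mu_n}(1-g^{-s})\,w_P(g),\label{kgen}\\
24-\gamma&=\sum_{b,j}\deg_{b,j}\Bigl(j-\frac1j\Bigr)+\sum_P\cost(P).\label{budget}
\end{align}
\end{proposition}

\begin{proof}
The charts $[\Xt/\mu_m]$ form a Deligne--Mumford stack with isolated hypersurface singularities, on which $A$ is a line bundle. The Riemann--Roch theorem for such stacks expresses an Euler characteristic as a sum over the components of the inertia stack~\cite{toen}; see~\cite{kawasaki} for the smooth case and~\cite{bfq} for the local terms at singular fixed points. We apply it to $\OO(sA)\otimes(1-\OO(K_X))$.

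For the identity component, we have
\[ (1-e^{-c_1})\operatorname{td}=c_1+\tfrac1{12}c_1\hat c_2, \]
so the contribution is $s^2v/2+\gamma/12$.

An element $g\neq1$ with $g^q=1$ has a fixed locus of dimension at most one and acts trivially on $\OO(K_X)$. The factor $1-e^{-c_1}$ therefore kills all zero-dimensional terms. A fixed curve $C$ of transverse type $\frac1j(a,-a)$ contributes
\[ \frac{-K_X\cdot C}{j}\cdot\frac{g^{-s}}{|1-g^a|^2}. \]

An element with $g^q\ne1$ has isolated fixed points. By the Koszul resolution of $\OO_{\Xt}$, each of them contributes $g^{-s}w_P(g)/m$.

Finally $k(0)=2$, by vanishing and duality. Together with \eqref{sums}, this gives \eqref{budget} and then \eqref{kgen}.
\end{proof}

Call a non-Gorenstein point \emph{ordinary} if every nontrivial element of $\mu_n$ fixes a curve in $\Xt$, and \emph{special} otherwise. We show that an ordinary point contributes like a collection of basket points, and that a special point has large cost. We then compare \eqref{budget} with \eqref{kmeq}. This will exclude special points, and show that the curves enter the final formula with non-negative integer multiplicities.

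\subsection{The weights at a non-Gorenstein point}

Fix a point $P$ with $r>1$. For $g\in\mu_m$, let $\alpha_i(g),\ep(g),\kappa(g)\in[0,1)$ be the arguments of $g^{a_i},g^e,g^\kappa$ divided by $2\pi$. Put
\[ \delta(g)=\#\{i\mid\alpha_i(g)=0\}-\begin{cases}1&\text{if }\ep(g)=0,\\0&\text{otherwise.}\end{cases}\]
If the $x_i$-axis lies in $\Xt$, then $f$ contains a monomial $x_i^kx_l$ with $l\ne i$, because the singularity is isolated. It follows that $g\ne1$ has an isolated fixed point if $\delta(g)\le0$, and fixes a curve if $\delta(g)=1$; no other value occurs. In the second case $g\in\mu_n$. If $j$ is its order, then after renumbering the coordinates
\begin{equation}\label{curve}
(a_1,a_2,a_3,a_4;e)\equiv(a,-a,e,0;e)\pmod j,\qquad \gcd(a,j)=1.
\end{equation}
The \emph{$g$-weight} of a monomial is computed by giving $x_i$ the weight $\alpha_i(g)$.

\begin{lemma}\label{age}
\begin{enumerate}
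\item Let $g\notin\mu_n$. Then $\sum\alpha_i(g)-\ep(g)=1+\kappa(g)$, the equation $f$ contains a monomial of $g$-weight $\ep(g)$, and $w_P(g)>0$. Moreover $\ep(g)=0$ if and only if some $\alpha_i(g)=0$.
\item If $e$ is a unit modulo $m$, then $f$ has a linear term.
\item If $P$ is special, then $r\le6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ have an isolated fixed point. Put $Z(g)=\sum\alpha_i-\ord_gf$, where $\ord_gf\ge\ep$ is the least $g$-weight of a monomial of $f$. Then $Z(g)\equiv\kappa(g)$ modulo $\ZZ$. As in \cite[\S4]{ypg}, blow up $\CC^4/\mu_m$ along the ray through $(\alpha_1,\dots,\alpha_4)$ and apply adjunction to the strict transform of $X$. This shows that $Z(g)\ge1$, and that $Z(g)=1$ yields a crepant divisor with centre $P$.

If $\delta(g)=-1$, then $\ord_gf\ge1$, so $Z(g)+Z(g^{-1})\le2$. If $\delta(g)=0$, then the numbers $\sum\alpha_i-\ep$ for $g$ and $g^{-1}$ add up to $3$. For $g\in\mu_n$, it follows that $Z(g)=1$ or $Z(g^{-1})=1$, and Theorem~\ref{six} gives (3).

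For $g\notin\mu_n$, the number $Z(g)$ is not an integer. Hence $\delta(g)=0$ and $1<Z(g)=\sum\alpha_i-\ep<2$. If $\ep\ne0$, then
\[ w_P(g)=\frac{\sin\pi\kappa(g)\,\sin\pi\ep(g)}{4\prod\sin\pi\alpha_i(g)}>0 .\]
The case $\ep=0$ is the same, with a positive integer in place of one quotient of sines. This proves (1). For (2), apply (1) to the generator with $\ep(g)=1/m$.
\end{proof}

Let $B(x)=\{x\}-\frac12$ for $x\notin\ZZ$, and $B(x)=0$ for $x\in\ZZ$. For $c\in\ZZ/m$, define a function on $\mu_m$ by $B_c(e^{2\pi ik/m})=B(ck/m)$. The fact behind the terminal lemma is that the $B_c$ with $0<c<m/2$ form a basis of the space of odd functions on $\mu_m$ \cite[\S5]{ypg}.

We refer to $a_1,a_2,a_3,a_4,-e,-\kappa$ as \emph{the six weights}; their sum is zero. Let $\Phi$ be the sum of the six corresponding functions $B_c$. By Lemma~\ref{age}(1) and \eqref{curve},
\begin{equation}\label{phi}
\Phi(g)=0\quad\text{if $g\notin\mu_n$, or if $g$ fixes a curve.}
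\end{equation}
Let $\nu(c)$ be the number of the six weights equal to $c$, minus the number equal to $-c$. The $\nu(c)$ are the coordinates of $\Phi$ in the above basis.

\begin{lemma}\label{periodic}
Let $\ell$ be a prime with $\ell^2\mid m$. If $\Phi$ vanishes outside $\mu_{m/\ell}$, then $\nu(c+m/\ell)=\nu(c)$ for all $c$ prime to $\ell$.
\end{lemma}

\begin{proof}
By the distribution relation $\sum_{t=0}^{\ell-1}B(x+t/\ell)=B(\ell x)$, the function
\[ G_c=\sum_{t=0}^{\ell-1}B_{c+tm/\ell}-B_{\ell c} \]
vanishes outside $\mu_{m/\ell}$. On $\mu_{m/\ell}$ it equals $\ell B_c(g)-B_c(g^\ell)$. The operator taking $F$ to $\ell F(g)-F(g^\ell)$ is injective, as one sees at a maximum of $|F|$. So it is bijective on the odd functions on $\mu_{m/\ell}$, and $\Phi$ is a linear combination of the $G_c$. The coordinates of each $G_c$ have the stated periodicity.
\end{proof}

\subsection{The contribution from an ordinary point}

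\begin{lemma}\label{ordinary}
At an ordinary point, the weights are $(a,-a,\kappa,e;e)$ after renumbering, with $a$ a unit modulo $m$.
\end{lemma}

\begin{proof}
By \eqref{phi} we have $\Phi=0$, so $\nu=0$. Since the six weights add up to zero, they split into three pairs $\{c,-c\}$. It suffices to show that $e=a_i$ for some $i$. The weights then have the stated form, and $a$ is a unit: an element $g\ne1$ with $g^a=1$ would fix a curve, hence lie in $\mu_n$, and hence fix a divisor.

If $-e$ is not paired with an $a_i$, the weights are $(a,-a,c,-c;-\kappa)$. For $n=1$ we conclude by Lemma~\ref{age}(2). For $n>1$, by \eqref{curve} we may assume that $n\mid c$ and $\gcd(a,n)=1$. Consider the $n$ elements $g$ with $\ep(g)=1/r$. For each of them, $\alpha_3$ and $\alpha_4$ are positive multiples of $1/r$. So a monomial of $f$ of $g$-weight $1/r$ is one of $x_3$, $x_4$, $x_1^n$, $x_2^n$. In the first two cases we are done. Otherwise $\alpha_1(g)\equiv\pm1/m$ for all these $g$. These $n$ values are spaced by $1/n$, so $n=2$ and $m=4$. Then $c=2=e$.
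\end{proof}

Let $d=\gcd(e,m)$. We may assume that $f$ is nonzero on the $x_4$-axis. This is automatic if $d\nmid n$, and can be arranged by Lemma~\ref{age}(2) if $d=1$. If $1<d\mid n$, then $\mu_d$ fixes the $(x_3,x_4)$-plane, so $f$ is nonzero on this plane. In that case $\kappa=ke$ for some $k\ge1$, and a general substitution $x_3\mapsto x_3+tx_4^k$ suffices.

Let $\lambda$ be the order of $f$ on the $x_4$-axis. Since $\lambda e=e$, the number $(\lambda-1)d/m$ is an integer. Attach to $P$ one point $\frac1m(a,-a)$ and $(\lambda-1)d/m$ points $\frac1d(a,-a)$. Write $m_i$ for their orders, and put $n_i=\gcd(m_i,q)$ and $r_i=m_i/n_i$. Set $\lambda(g)=\lambda$ for $g\in\mu_d$, and $\lambda(g)=1$ otherwise. Then
\begin{equation}\label{split}
\frac{\lambda(g)}m=\sum_{i:\,g\in\mu_{m_i}}\frac1{m_i},\qquad
w_P(g)=\frac{\lambda(g)}{|1-g^a|^2}\quad(g\notin\mu_n).
\end{equation}
We call the attached points with $r_i>1$ \emph{basket points}. By \eqref{sums} and \eqref{split}, $\cost(P)$ is the sum of the numbers
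\[ n_i\Bigl(r_i-\frac1{r_i}\Bigr)=m_i-\frac1{m_i}-\frac1{r_i}\Bigl(n_i-\frac1{n_i}\Bigr), \]
which we call the costs of the basket points. If $n_i>1$, we say that the point \emph{belongs to} the type of the singularity $\frac1{n_i}(a,-a)$.

Modulo $\ZZ$, the degree $-K_X\cdot C$ of a curve of singularities is a sum of local terms $(S\cdot C)_P$ over the non-Gorenstein points. Here $S$ is any local divisor linearly equivalent to $-K_X$ and not containing a branch of $C$.

\begin{lemma}\label{degree}
At an ordinary point, $S=\{x_3=0\}/\mu_m$ satisfies, for every $j>1$,
\[ \sum_{C\text{ of order }j}(S\cdot C)_P=\sum_{i:\,n_i=j}\frac1{r_i}. \]
\end{lemma}

\begin{proof}
The fixed curve of $1\ne h\in\mu_n$ is the reduced curve $x_1=x_2=f=0$ if $h\in\mu_d$, and the $x_3$-axis otherwise. It meets $x_3=0$ with multiplicity $\lambda(h)$. The preimage of a curve $C$ of order $j_C$ has degree $m/j_C$ over $C$. Hence
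\[ \sum_{C:\,h\in\mu_{j_C}}\frac{(S\cdot C)_P}{j_C}=\frac{\lambda(h)}m=\sum_{i:\,h\in\mu_{n_i}}\frac1{n_ir_i}. \]
The statement follows by descending induction on the order of $h$.
\end{proof}

\subsection{The contribution from a special point}

\begin{lemma}\label{branches}
Let $P$ be special, and suppose that an element $h$ whose order $j$ is $4$ or an odd prime fixes a curve. Then $r=2$, and the fixed curve of $h$ has two branches, which are interchanged by every $g\notin\mu_n$.
\end{lemma}

\begin{proof}
If $e=a_i$ for some $i$, replace both $e$ and $a_i$ by $0$. This changes none of $\kappa$, $\Phi$ and $\delta$, and these are all we shall use in that case. Thus either $e=a_i=0$ for some $i$, or $e\ne a_i$ for all $i$. Number the weights as in \eqref{curve}, and let $\ell$ be the prime dividing $j$.

\medskip\noindent\emph{Step 1: we have $\ell\mid e$ and $a_1+a_2=0$.}
Note that if $\ell\nmid e$, then the $x_4$-axis lies in $\Xt$. In that case $a_4\ne0$, and also $a_4\ne\pm\kappa$, since $\mu_n$ does not fix a curve.

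Suppose first that $r$ is not a power of $\ell$. Write $\Phi=\Phi'+\Phi''$, where $\Phi''$ collects the weights divisible by $\ell$. Let $g$ be such that the order of $g^\kappa$ is not a power of $\ell$. Summing \eqref{phi} over $g\mu_\ell$ gives $\Phi'(g^\ell)+\ell\Phi''(g)=0$. Since also $\Phi(g^\ell)=0$, we get $\Phi''(g^\ell)=\ell\Phi''(g)$. We can iterate this, and $\Phi''$ is bounded, so $\Phi''(g)=\Phi'(g)=0$. Take $g$ to be a generator. If $\ell\nmid e$, then $\Phi''=B_{a_4}-B_\kappa$ and so $a_4=\kappa$, which is excluded. Hence $\ell\mid e$ and $\Phi'=B_{a_1}+B_{a_2}$, which gives $a_1+a_2=0$.

Now let $r$ be a power of $\ell$, so that Lemma~\ref{periodic} applies. If $\nu(c)>0$ for some $c$ prime to $\ell$, then all $\ell$ classes $c+tm/\ell$ occur among the six weights, and they are congruent modulo $j$. By \eqref{curve}, this is impossible if $\ell$ is odd, or if $j=4$ and $e$ is even. In these cases the weights prime to $\ell$ split into pairs $\{c,-c\}$. As $-e$ cannot be paired with a nonzero $a_i$, the claim follows.

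It remains to exclude the case where $j=4$ and $e$ is odd. We may assume that $a_1\equiv a_3\equiv e\equiv-a_2 \bmod 4$. Then $\nu(-e)>0$, so $a_2=-e+m/2$ and $\nu(a_2)>0$. Hence $-a_1$ is not one of the six weights, so $\nu(a_1)>0$ and $a_3=a_1+m/2$. As $f$ has no linear term, it contains a quadratic monomial. This is $x_1x_4$ or $x_3x_4$, say the latter. Then $e=a_3+a_4$ and $\kappa=a_1+a_2=-a_4$, which is excluded.

\medskip
Step 1 gives $\kappa=a_3+a_4-e$. If $e=a_i=0$, this implies $\delta\ge1$ on $\mu_n$, so that $P$ is ordinary. Hence $e\ne a_i$ for all $i$. For $g\notin\mu_n$, Lemma~\ref{age} now gives
\begin{equation}\label{four}
\alpha_1+\alpha_2=1,\qquad \alpha_3+\alpha_4=\ep+\kappa(g)>\ep .
\end{equation}
In particular, a monomial of $g$-weight $\ep(g)$ is divisible by neither $x_1x_2$ nor $x_3x_4$.

\medskip\noindent\emph{Step 2: we have $j\mid e$.}
Otherwise $j=4$ and $e\equiv a_3\equiv2\bmod4$. Let $g$ be a generator. By \eqref{four}, $\alpha_3-\ep$ is constant on $g\mu_4$. So this coset contains an element $g'$ with $\alpha_3,\ep<\frac12$ and $\frac14\le\alpha_1\le\frac34$. A monomial of $f$ of $g'$-weight $\ep(g')$ has even degree in $x_1,x_2$, and therefore involves neither. It must be $x_3^M$ with $M$ odd and $M\ge3$. Thus $\alpha_3(g')<\frac16$, and so $\{2\alpha_3(g)\}<\frac13$. The same holds for $g^{-1}$, so $2a_3=0$. Then $e=Ma_3=a_3$, a contradiction.

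\medskip\noindent\emph{Step 3: the fixed curve.}
On a coset $g\mu_j$ outside $\mu_n$, the numbers $\alpha_3,\alpha_4,\ep$ are constant. Some element of the coset has $1/j\le\alpha_1\le1-1/j$, and gives both $x_1^j$ and $x_2^j$ weight at least one. So $\ep(g)$ is the $g$-weight of a pure power of $x_3$ or $x_4$ occurring in $f$.

Let $M,N\ge2$ be the orders of $f$ on the $x_3$-axis and the $x_4$-axis. Suppose that $g\notin\mu_n$ has $\alpha_3,\alpha_4\neq0$. Applying the above to $g$ and $g^{-1}$, we find that $\alpha_3$ and $\alpha_4$ lie strictly on opposite sides of $\frac12$, and that
\begin{equation}\label{line}
M\|\alpha_3\|+N\|\alpha_4\|=1,
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer.

This applies to every generator, since $a_3,a_4\ne0$. Choose a generator $g$ with $\alpha_3=\alpha<\frac12$, and write $\alpha_4=1-\beta$. Let $2\le t\le\min(M,N)$, so that $0<t\alpha,t\beta<1$. If $g^t\notin\mu_n$, then $t\alpha$ and $t\beta$ are both less than $\frac12$ or both greater than $\frac12$. The first contradicts \eqref{line} for $g^t$, and the second contradicts \eqref{line} for $g$. Hence $g^t\in\mu_n$ for all such $t$, which forces $r=2$ and $\min(M,N)=2$.

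Now $\kappa(g)=\frac12$, so \eqref{four} and \eqref{line} give $(M-2)\alpha=(N-2)\beta$. Therefore $M=N=2$ and $a_4-a_3=m/2=\kappa$. After scaling the coordinates, the fixed curve $f(0,0,x_3,x_4)=0$ of $h$ has tangent cone $x_3^2+x_4^2=0$. Every $g\notin\mu_n$ interchanges these two lines.
\end{proof}

A branch whose stabilizer is contained in $\mu_n$ maps birationally from $\Xt/\mu_n$ to $X$, and the canonical class of $\Xt/\mu_n$ is Cartier. So Lemma~\ref{branches} has the following consequence.
\begin{equation}\label{specialdeg}
\text{At a special point, } (S\cdot C)_P\in
\begin{cases}\ZZ&\text{if $C$ has order at least $3$,}\\ \frac1r\ZZ&\text{if $C$ has order $2$.}\end{cases}
\end{equation}

\begin{lemma}\label{costs}
Let $P$ be special, and put $E=\sum_{h\in\mu_n}(1-\delta(h))$. Then $E\ge0$ and
\[ \cost(P)\ge12\Bigl(1-\frac1r\Bigr)r^{E/(m-n)} .\]
If $r=4$ and $P$ lies on a curve of singularities, then $\cost(P)>10.4$.
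\end{lemma}

\begin{proof}
If the kernel of a character $c$ lies in $\mu_n$, then $\prod_{g\notin\mu_n}|1-g^c|=r^{|\ker c|}$. By Lemma~\ref{age}(1), this applies to all six weights, except possibly to $-e$ and one $a_i$, which then have the same kernel. In that case their joint contribution to $\prod w_P(g)$ is at least $1$. Hence
\[ \prod_{g\notin\mu_n}w_P(g)\ge r^{\,n+|\ker e|-\sum|\ker a_i|}=r^E ,\]
and the bound follows from the inequality of arithmetic and geometric means.

The identity contributes $-2$ to $E$, and the other terms are non-negative. Some $h\in\mu_n$ has $\delta(h)\le0$. If $h\neq h^{-1}$, each of the two contributes at least $1$. If $h=-1$, then $h^\kappa=1$ forces $\delta(h)=-1$. Thus $E\ge0$.

Let $r=4$, and let $P$ lie on a curve. By Lemma~\ref{branches}, $-1$ is the only nontrivial element fixing a curve. So $n\ge4$ is even and $E\ge n-4$. Since $9\cdot4^{1/9}>10.4$, it suffices to prove that $E\ge n/3$. This is clear for $n\ge6$.

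Let $n=4$ and $m=16$, and normalize the weights as in the proof of Lemma~\ref{branches}. Then $e$ is even by Lemma~\ref{age}(2), so $a_1$ and $a_2$ are the only odd weights. Lemma~\ref{periodic} gives $a_2=-a_1$ or $a_2=a_1+8$. The same lemma, applied to the restriction of $\Phi$ to $\mu_8$, excludes the second possibility. An element $h$ of order $4$ therefore has $\ep\equiv\alpha_3+\alpha_4$, with all three numbers in $\{0,\frac12\}$. Its fixed point is isolated, so $\alpha_3=\alpha_4=\frac12$ and $\delta(h)=-1$. Hence $E=2$.
\end{proof}

The bounds $12(1-1/r)$ agree with the values of $\sum(r_Q-1/r_Q)$ for the baskets in \cite[Table 2]{kawakita}.

\subsection{Conclusion of the proof}

Let $D$ be the denominator of $v$. To control it, take a $\QQ$-factorial terminalization $\pi\colon W\to X$, and put $L=\lfloor\pi^*A\rfloor$. The computation on a transverse section in \cite[Lemmas 2.3 and 2.4]{bs} gives
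\[ -K_W\cdot L^2=v-\sum_{b,j}\deg_{b,j}\frac{b(j-b)}j. \]
Apply Reid's formula \cite[(10.2)]{ypg} to the integer $\chi(W,L)-\chi(W,L+K_W)$. We obtain
\begin{equation}\label{congruence}
v\equiv-\sum_Q\frac{x_Q^2}{r_Q}+\sum_{b,j}\deg_{b,j}\frac{b(j-b)}j\pmod\ZZ .
\end{equation}
Here $Q$ runs over Reid's basket of $W$, the $x_Q$ are integers, and $r_Q$ divides the index of $K_X$ at the image of $Q$. Congruences of this kind are used extensively in~\cite{jl}.

We divide the basket points, special points and curves into \emph{clusters}, each with a \emph{modulus}.
\begin{itemize}
\item A basket point with $n_i=1$ is a cluster of modulus $m_i$.
\item A special point on no curve of order $2$ is a cluster of modulus $r$.
\item For each order $j$ that occurs, the \emph{$j$-cluster} consists of the curves of order $j$, the basket points with $n_i=j$, and, if $j=2$, the remaining special points. Its modulus is $jR$, where $R$ is the least common multiple of the numbers $r_i$ or $r$ of its points.
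\end{itemize}
By Lemma~\ref{degree} and \eqref{specialdeg}, we have $\deg_{b,j}\in\frac1R\ZZ$. In particular the curves of the $j$-cluster have total degree at least $1/R$. By \eqref{congruence}, $D$ divides the least common multiple of the moduli.

The cost of a cluster is its total contribution to the right hand side of \eqref{budget}. For an integer $N=\prod\ell^{k}$, written as a product of powers of distinct primes, put
\[ \theta(N)=\sum(\ell^k-\ell^{-k})\le N-\frac1N .\]
The \emph{excess} of a cluster is its cost minus $\theta$ of its modulus. Then
\begin{equation}\label{excess}
\Delta:=24-\gamma-\theta(D)=\sum\text{excess}+\Bigl(\sum\theta(\text{modulus})-\theta(D)\Bigr),
\end{equation}
and the last bracket is non-negative.

Call a cluster \emph{bad} if it contains a special point or at least three points. For $p=5,7$, call it \emph{$p$-simple} if it is a single basket point with $m_i=p$, or if it consists only of curves of order $p$ with total degree $1$. Put $e_5=18/5$ and $e_7=39/7$.

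\begin{lemma}\label{clusters}
\begin{enumerate}
\item Every cluster has non-negative excess.
\item A bad cluster has excess at least $2.9$. Unless it is the $2$-cluster, its excess is greater than $4$.
\item If $p\in\{5,7\}$ divides the modulus of a cluster which is not $p$-simple, then its excess is at least $e_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every cluster costs less than $24$, since $\gamma>0$. If $p\mid N$ and $N$ is not a power of $p$, then $N-1/N-\theta(N)\ge e_p$. A basket point, or a cluster without points, of order divisible by $p^2$ would cost at least $24$.

\emph{At most one point.} A cluster without points costs a positive integer multiple of $j-1/j$. A cluster whose only point is a basket point has modulus $m_i$ and costs at least $m_i-1/m_i$. The assertions follow in both cases. If the only point is special, Lemma~\ref{costs} gives the following lower bounds for the excess; the last row includes the cost $3/(2r)$ of the curves.
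\[
\begin{array}{l|ccccc}
r&2&3&4&5&6\\ \hline
\text{modulus } r&4.5&5.3&5.2&4.8&5.8\\
\text{modulus } 2r&3&4.3&2.9&3.6&3.8
\end{array}
\]

\emph{At least two points.} The cost is at least $3j$, so $j\le7$. If $j=6$, there are exactly two points, both with $r_i=2$. The modulus is then $12$ and the assertions are clear.

Otherwise $j$ is a power of a prime $\ell$. Write $r_i$ and $\cost_i$ for the indices and costs of all the points, numbered so that $r_1$ has the largest $\ell$-adic valuation. Let $r_i'$ be the part of $r_i$ prime to $\ell$. The excess is at least $\sum u_i$, where
\[ u_1=\cost_1-\theta(jr_1),\qquad u_i=\cost_i-\theta(r_i')\quad(i\ge2). \]
The formula for the cost of a basket point and Lemma~\ref{costs} give the following estimates.
\begin{itemize}
\item $u_1\ge-\frac34(j-1)$. If $p\mid jr_1$, then $u_1\ge e_p-\frac34(j-1)$. If the first point is special, then $u_1\ge\frac94$.
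\item $u_i\ge(j-1)(r_i-1/r_i)$ for $i\ge2$. If $j=2$, then $u_i\ge\frac83$. If the point is special, then $u_i\ge4.8$.
\end{itemize}
These imply (1). They imply (3) because $p-1/p-\frac34>e_p$. With three points, the excess is at least $\frac{16}3-\frac34$ for $j=2$, and at least $\frac94(j-1)$ for $j\ge3$. With a special point, it is at least the smaller of $\frac94+\frac83$ and $4.8-\frac34$. All these numbers exceed $4$, which proves (2).
\end{proof}

\begin{lemma}\label{nobad}
If $q=47$ or $q\ge52$, there are no bad clusters.
\end{lemma}

\begin{proof}
Suppose that there is one, and first let $q\ge52$. By \eqref{kmeq} and \eqref{excess},
\[ 2.9\le\Delta\le24-\theta(D)-701v\le24-\theta(D)-701/D .\]
The last expression is negative if $D$ has at most two prime factors. Going through the products of three or four prime powers with $\theta(D)<21.1$ leaves only the following values; the next best is $2.81\ldots$, at $D=120$.
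\[
\begin{array}{c|cccc}
D&105&140&210&420\\ \hline
24-\theta(D)-701/D&3&3.585\ldots&4.838\ldots&4.257\ldots
\end{array}
\]
In each case $v=1/D$, because $v\ge2/D$ would give $\Delta<2.9$.

If $D=105$, the bad cluster is the $2$-cluster. Its modulus is even, so the last bracket in \eqref{excess} is at least $\theta(2)=1.5$. This contradicts $\Delta\le3$.

Take $p=5$ if $D=140$, and $p=7$ if $D=210$ or $420$. Then $\Delta<e_p<\theta(p)$. By \eqref{excess} and Lemma~\ref{clusters}, exactly one cluster has modulus divisible by $p$, and it is $p$-simple. If it is a basket point, it comes from a point with $m=r=p$ and $\lambda=1$, which is a terminal cyclic quotient singularity. So in either case exactly one term of \eqref{congruence} can have $p$ in its denominator, and
\[ 1/D\equiv-x^2/p \pmod{\ZZ_{(p)}} \]
for some integer $x$. Thus $-D/p$ is a square modulo $p$. But $-28$ is not a square modulo $5$, and $-30$ and $-60$ are not squares modulo $7$.

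Now let $q=47$. A basket point with $n_i=47$ would cost more than $24$. So a bad cluster is a single special point with $n=47$, and it has $E\ge44$. For each $2\le r\le6$, Lemma~\ref{costs} gives an excess greater than $9$. Hence $\theta(D)+574/D<15$. This implies in turn $D\le105$, $\theta(D)<9.6$ and $D\le30$, and then $574/D>15$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rr}]
By Lemma~\ref{nobad}, all non-Gorenstein points are ordinary. For each type $(b,j)$ of curve that occurs, put
\[ t_{b,j}=\deg_{b,j}-\sum\frac1{r_i}, \]
where the sum is over the basket points belonging to that type. This is an integer by Lemma~\ref{degree}. The sum has at most two terms, each at most $\frac12$, and $\deg_{b,j}>0$. Hence $t_{b,j}\ge0$.

Let $\BB$ consist of the types $(b_i,m_i)$ of all the basket points, together with $t_{b,j}$ copies of each $(b,j)$. Split the sums \eqref{sums} for $(b_i,m_i)$ according to whether $g\in\mu_{n_i}$. The terms with $g\notin\mu_{n_i}$ give the point contributions in \eqref{kgen} and \eqref{budget}, by \eqref{split}. The remaining terms give the contribution of a curve of degree $1/r_i$. The two formulae follow.
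\end{proof}

\section{Fano threefolds of large index}

\begin{theorem}\label{main}
The Fano index of a weak Fano threefold with canonical singularities lies in $\II$. Every element of $\II$ is the Fano index of a Fano threefold with canonical singularities.
\end{theorem}

If $q\notin\II$, then $q=47$ or $q\ge52$, and no multiple of $q$ lies in $\II$. By Proposition~\ref{reduce}, it is therefore enough to prove the first statement for unmodifiable pairs.

\subsection{The Hilbert series}

\begin{proposition}\label{five}
Let $(X,A)$ be unmodifiable, with $q=47$ or $q\ge52$. Then
\[ \sum_{s\ge0}h^0(X,sA)\,t^s=\frac{F(t)}{1-t^q},\qquad F(t)=\frac{1-t^d}{\prod_{i=0}^3(1-t^{d_i})}, \]
where $d=\sum d_i=2d_3$ and $(d_0,d_1,d_2,d_3)$ is one of
\[ (4,5,13,22),\ (3,5,16,24),\ (7,8,10,25),\ (4,5,18,27),\ (5,6,22,33). \]
\end{proposition}

\begin{proof}
By Kawamata--Viehweg vanishing, $k(s)=h^0(sA)-h^0((s-q)A)$ for $s\ge1$. So we must compute $F(t)=1+\sum_{s\ge1}k(s)t^s$. For $1\le s\le4$, write $k_s=k(s)=h^0(sA)\ge0$.

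We compare the first few values with the basket, as Chen and Chen do for anti-plurigenera~\cite{chenchen}. Theorem~\ref{rr} gives
\[ \sum b=k_2-4k_1+6,\qquad v=k_2-2k_1+2-\sum\frac{b^2}r=\frac{k_2}2-1+\sum\tau(b,r), \]
where $\tau(b,r)=b(r-2b)/2r$ is either zero or at least $\frac16$. Since $0<v<24/574<\frac16$, we have $k_2\le1$. Thus $(k_1,k_2)$ is $(1,1)$, $(0,1)$ or $(0,0)$.

By Cauchy--Schwarz, $\sum r\ge(\sum b)^2/\sum(b^2/r)$. So in the three cases $\sum r\ge10,17,19$ and $\gamma<15,10,7$. By \eqref{kmeq}, we get $v<\frac1{38},\frac1{57},\frac1{82}$ respectively.

\smallskip\noindent\emph{Case $(1,1)$.} Here $\sum b=3$ and $\frac{37}{38}<\sum b^2/r<1$. The only solution is $\{(1,2),(1,3),(1,7)\}$. It has $\gamma/v=545$, contrary to \eqref{kmeq}.

\smallskip\noindent\emph{Case $(0,1)$.} Here $\sum b=7$ and $\frac12<\sum\tau<\frac12+\frac1{57}$. No single value of $\tau$ with $b\le7$ lies in this interval. So each nonzero term is less than $\frac13+\frac1{57}$, and is one of
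\[ \tfrac16,\ \tfrac15,\ \tfrac3{14},\ \tfrac29,\ \tfrac5{22},\ \tfrac3{13},\ \tfrac7{30},\ \tfrac14,\ \tfrac3{10},\ \tfrac13 .\]
The only possible sum is $\frac3{14}+\frac3{10}$. The basket is $\{3\times(1,2),(1,5),(3,7)\}$, with $\gamma/v=549$, again contrary to \eqref{kmeq}.

\smallskip\noindent\emph{Case $(0,0)$.} Here $\sum b=6$. Writing $x_+=\max(x,0)$, Theorem~\ref{rr} gives
\[ k_3=2-\sum(3b-r)_+,\qquad k_4=6-\sum(4b-r)_+,\qquad v=\sum\frac{b(r-3b)}{3r}. \]
Since $k_3,k_4\ge0$, the pairs with $r<3b$ form one of the eleven collections in the first column of Table~\ref{baskets}. The pair $(1,3)$ contributes zero to $v$. As $\gamma>0$, we have $\sum r\le25$, so every pair has $r-3b\le9$. The positive terms of $v$ are less than $\frac13+\frac1{82}$, and so are among the following.
\[
\begin{array}{c|l|l}
b&r&b(r-3b)/3r\\ \hline
1&4,5,\dots,12&\frac1{12},\frac2{15},\frac16,\frac4{21},\frac5{24},\frac29,\frac7{30},\frac8{33},\frac14\\[2pt]
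2&7,9,11&\frac2{21},\frac29,\frac{10}{33}\\[2pt]
3&10,11,13&\frac1{10},\frac2{11},\frac4{13}\\[2pt]
4&13,15&\frac4{39},\frac4{15}\\[2pt]
5&16,17,18&\frac5{48},\frac{10}{51},\frac5{18}
\end{array}
\]
(A pair with $b=6$ would be the whole basket, and would give $v>\frac1{12}$.) Table~\ref{baskets} lists all combinations with $\sum b=6$, $\gamma>0$ and $0<v<\frac1{82}$.

\begin{table}[ht]
\[
\begin{array}{l|l|c|r|c}
r<3b&r\ge3b&v&\gamma/v&(d_0,d_1,d_2,d_3)\\ \hline
\text{none}&\text{no solution}&&&\\
(1,2)&2\times(1,3),(1,4),(2,7)&1/84&551&\\
(2,5)&\text{no solution}&&&\\
(3,8)&2\times(1,3),(1,5)&1/120&719&(3,5,16,24)\\
(4,11)&(1,3),(1,5)&2/165&464&\\
(5,14)&\text{no solution}&&&\\
(3,7)&(1,3),(1,4),(1,8)&1/168&479&\\ \hline
2\times(1,2)&2\times(1,3),(1,5),(1,8)&1/120&359&\\
&(1,3),(2,7),(1,11)&1/231&131&\\
&(3,10),(1,11)&1/110&21&\\
&(1,4),(1,6),(2,7)&1/84&383&\\ \hline
(1,2),(2,5)&(1,3),(1,4),(1,9)&1/180&431&\\
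&(3,13)&1/130&621&(4,5,13,22)\\
&(2,7),(1,8)&1/280&831&(7,8,10,25)\\
&(1,4),(2,9)&1/180&911&(4,5,18,27)\\
&(1,3),(2,11)&1/330&1361&(5,6,22,33)\\ \hline
(1,2),(3,8)&(2,11)&1/88&327&\\
&(1,5),(1,6)&1/120&479&\\ \hline
2\times(2,5)&(1,4),(1,7)&1/140&531&
\end{array}
\]
\caption{Baskets with $k_1=k_2=0$}\label{baskets}
\end{table}

Five baskets satisfy $\gamma/v>574$. Each is the basket of the general K3 hypersurface of degree $d$ in the space $\PP(d_0,d_1,d_2,d_3)$ shown (see~\cite{fletcher}), polarized by $\OO(1)$, and $v=d/\prod d_i$. By Riemann--Roch for Du Val surfaces \cite[(9.1)]{ypg}, $F(t)$ is the Hilbert series of this hypersurface.
\end{proof}

\subsection{The graded ring}

Suppose that $(X,A)$ is unmodifiable and $q\notin\II$. The ring $R=\bigoplus_{s\ge0}H^0(X,sA)$ is factorial, because $\Cl X=\ZZ A$. Write $F(t)=\sum F_st^s$. In all five cases, $d-q$ is not in the semigroup generated by the $d_i$. Hence
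\begin{equation}\label{dims}
\dim R_s=F_s\quad\text{for } s<q \text{ and for } s=d.
\end{equation}
Since $d_3<q$, we can choose $x,y,z,w\in R$ of degrees $d_0,d_1,d_2,d_3$, each outside the subring generated by the previous ones. Call a monomial in them \emph{short} if it has degree at most one in $w$. There are $F_s$ short monomials of degree $s$.

\begin{lemma}\label{short}
The short monomials of degree at most $d$ are linearly independent, and $x,y,z,w$ are prime.
\end{lemma}

\begin{proof}
Suppose that independence holds in degrees less than $s$. By \eqref{dims}, those of $x,y,z,w$ which have degree at most $s$ are irreducible, and hence prime.

A linear relation in degree $s\le d$ is divisible by neither $x$ nor $y$. The rings $R/(x)$ and $R/(y)$ are domains. So the relation involves at least two monomials free of $x$, and at least two free of $y$. The first condition leaves only the following degrees.
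\[
\begin{array}{c|l|l}
(d_0,d_1,d_2,d_3)&s&\text{short monomials free of } y\\ \hline
(4,5,13,22)&35;\ 40&zw;\ \ x^{10}\\
(3,5,16,24)&40;\ 45&zw,\,x^8z;\ \ x^7w,\,x^{15}\\
(7,8,10,25)&40;\ 48;\ 50&z^4;\ \ x^4z^2;\ \ z^5\\
(4,5,18,27)&45;\ 50&zw;\ \ x^8z\\
(5,6,22,33)&66&z^3
\end{array}
\]
The second condition leaves only the second row. There the relation shows that $y$ divides $w-cx^8$ for some constant $c$. Then $w\in\CC[x,y,z]$, contrary to its choice.
\end{proof}

\begin{lemma}\label{closed}
A homogeneous element of $R$ which is algebraic over $\CC(x,y)$ lies in $\CC[x,y]$.
\end{lemma}

\begin{proof}
Put $\phi=y^{d_0}/x^{d_1}$. Since $X$ is rationally connected~\cite{zhang}, the algebraic closure of $\CC(\phi)$ in $\CC(X)$ is the function field of a curve $\Gamma\cong\PP^1$. The divisor of $\phi$ on $X$ has only two components, so $\phi$ has one zero and one pole on $\Gamma$. Their common order divides the coprime integers $d_0$ and $d_1$. Hence $\CC(\Gamma)=\CC(\phi)$.

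Dividing our element by a Laurent monomial in $x,y$ of the same degree, we see that it is a quotient of two coprime weighted forms in $x,y$. These are also coprime in $R$, because $x$, $y$ and the elements $y^{d_0}-cx^{d_1}$ with $c\ne0$ are pairwise coprime. So the denominator is constant.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem~\ref{main}]
By \eqref{dims} and Lemma~\ref{short}, $w^2$ is a linear combination of short monomials. Completing the square, we may assume that
\[ w^2=G(x,y,z) \]
for a weighted form $G$. By Lemma~\ref{closed}, the elements $x,y,z$ are algebraically independent, and $G_z=\partial G/\partial z$ is nonzero. Moreover $w$ does not divide $G_z$ in $R$. Otherwise the quotient would lie in $R_{d_3-d_2}\subset\CC[x,y,z]$, and we would get a relation between short monomials.

It follows that the nonzero form
\[ \eta=\frac{dx\wedge dy\wedge dz}{w}=\frac{2\,dx\wedge dy\wedge dw}{G_z} \]
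is regular on the smooth locus of $\Spec R$. It has degree $d_0+d_1+d_2-d_3=0$. Its contraction with the Euler vector field therefore descends to a nonzero regular $2$-form on the smooth locus of $X$. But a rationally connected projective variety with klt singularities carries no such form \cite[Theorem 5.1]{gkkp}. This contradiction shows that $q\in\II$.
\end{proof}

\subsection{Examples}\label{examples}

We now prove the second statement of Theorem~\ref{main}. Let $x,y,z,w$ be coordinates on $\PP=\PP(5,6,22,33)$, and put
\[ G=w^2+z^3+y^{11}+x^{12}y. \]
The surface $S=\{G=0\}\in|-K_\PP|$ is a quasi-smooth and well formed K3 surface. It has singularities $A_1,A_2,A_4,A_{10}$, and $\OO_S(1)^2=1/330$. The pair $(\PP,S)$ is plt.

\begin{example}\label{family}
Let $q=66-5i-6j>0$ with $i,j\ge0$, and let $u$ be a variable of weight $q$. We claim that
\[ X=\{u\,x^iy^j+G=0\}\subset\PP(5,6,22,33,q) \]
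is a canonical Fano threefold of index $q$. For $q=66$, it is isomorphic to $\PP$.

The affine cone over $X$ is an irreducible hypersurface. Its singular locus lies in $\{z=w=x^iy^j=0\}$, so it is normal. The action of $\CC^*$ on it is free in codimension one. Adjunction gives $-K_X\sim qA$, where $A$ is the class of $\OO_X(1)$. The divisor $\{u=0\}\in|-K_X|$ is the surface $S$.

The projection $X\dashrightarrow\PP$ is birational. The residue form of the cone, divided by $u$, is $\pm\,dx\wedge dy\wedge dz\wedge dw/G$. So the pairs $(X,S)$ and $(\PP,S)$ have the same log discrepancies. These are integers, and they are positive for all divisors other than $S$. Hence $X$ is canonical.

If $q(X)>q$, then $A\sim_\QQ kA'$ for a Weil divisor $A'$ and an integer $k\ge2$. Since $S$ meets the singular locus of $X$ in finitely many points, $A'$ restricts to a Weil divisor class on $S$. Then $330\,(A'|_S)^2=1/k^2$ is an integer, which is false. So $q(X)=q$, and the proof of Theorem~\ref{main} is complete.
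\end{example}

\begin{example}
The threefold $\{ux+G=0\}\subset\PP(5,6,22,33,61)$ is quasi-smooth and has index $61$. Its singularities are four terminal points, of indices $2,3,5,11$, and a Gorenstein point $\frac1{61}(6,22,33)$. Thus the bound of~\cite{jl1} for isolated singularities is attained.
\end{example}

\begin{remark}
One can also define the Fano index using linear equivalence. This gives a divisor of $q(X)$. The set $\II$ is closed under taking divisors, and the two indices agree in Example~\ref{family}. So Theorem~\ref{main} holds for this definition as well.
\end{remark}

\end{document}
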